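# Sum sides for weighted cylindric partitions and skew double shifted plane partitions of every width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridges and Uncu obtained their sum–product identities by counting skew double shifted plane partitions by largest part, in widths 2 and 3 and for special weights. We give an explicit multisum for every width, profile and weight, and the same formula covers cylindric partitions. For the standard weight we prove that the sum sides have positive numerators in every width. This includes the Corteel–Warnaar positivity conjecture for all profiles of prime-power width. We also determine exactly when the bivariate generating function is a product.

## 1. Introduction

### 1.1 Setting

Write $\lambda\succeq\mu$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. Fix a width $h\ge1$ and a profile $\delta\in\{\pm1\}^h$. A *skew double shifted plane partition* (DSPP) is a tuple of partitions $(\lambda^0,\dots,\lambda^h)$ with $\lambda^{j-1}\succeq\lambda^j$ if $\delta_j=-1$ and $\lambda^{j-1}\preceq\lambda^j$ if $\delta_j=1$. It is a *cylindric partition* if also $\lambda^0=\lambda^h$. We call these the *open* and *cylindric* cases.

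The weight of a tuple is $\prod_j u_j^{|\lambda^j|}$. The weights of [BU] are $u_j=q^{a_j}$, with $a_h=0$ in the cylindric case. The *standard* weight has all remaining $a_j=1$. Symmetric cylindric partitions of width $2h$ are the open case with $\mathbf a=(1,2,\dots,2,1)$.

Put
$$\epsilon_j=\tfrac{1-\delta_j}2,\qquad r=\sum_j\epsilon_j,\qquad Q=u_0\cdots u_h,\qquad x_j=u_j\cdots u_h,$$
and
$$(t,\ell,\beta)=\begin{cases}(Q^2,\ h+1,\ 2^h)&\text{(open)},\\ (Q,\ h,\ \binom hr)&\text{(cylindric)}.\end{cases}$$
We use $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$, with $1/(q;q)_n=0$ for $n<0$.

Let $F_\delta(n)$ be the generating function of the objects with all parts at most $n$, and let $G_\delta(z)=\sum_nF_\delta(n)z^n$. Then $(1-z)G_\delta(z)$ is the bivariate generating function of [BU], in which $z$ marks the largest part. The *sum side* is
$$(z;q)_\infty G_\delta(z)=\sum_nH_{\delta,n}z^n,\qquad H_{\delta,n}=\sum_{i=0}^n\frac{(-1)^iq^{\binom i2}}{(q;q)_i}F_\delta(n-i).\tag{1}$$
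For positive weights, $F_\delta(\infty)$ is an explicit infinite product, by Borodin [Bo] and Han–Xiong [HX]. So a formula for $H_{\delta,n}$ gives a sum–product identity
$$\sum_{n\ge0}H_{\delta,n}=(q;q)_\infty F_\delta(\infty).\tag{2}$$

### 1.2 Previous results

**Open case.** The main theorems of [BU] compute $H_{\delta,n}$ for three weights.

- Theorem 1.1 treats $\mathbf a=(1,2,1)$, where $G_\delta(z)$ is itself a product.
- Theorem 1.2 treats $\mathbf a=(1,2,2,1)$, by a computer-assisted proof.
- Theorem 1.3 treats $\mathbf a=(1,1,1,1)$ and yields the Göllnitz–Gordon and little Göllnitz identities.

The authors ask which other systems can be solved, whether finite versions exist, and whether there are other bivariate products. Li and Uncu [LU] treat width 3 with a bound on the number of parts. For constant profiles, and for cylindric profiles with one peak, identities of Imamura–Mucciconi–Sasamoto [IMS] express $F_\delta(n)$ through $q$-Whittaker polynomials; see also He–Wheeler [HW]. I know of no earlier multisum for general DSPP profiles.

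**Cylindric case.** Gessel and Krattenthaler [GK] give an alternating sum of determinants. Rank three is studied in [CW, CDU, W, CNTW].

For the standard weight and $\gcd(r,h)=1$, Corteel and Warnaar conjectured that $(q;q)_nH_{\delta,n}\in\mathbb N[q]$ [W, Conjecture 8.4]. Huang, Lau and Ono [HLO] proved this, with a positive multisum, for the balanced profile of each coprime pair $(r,h)$. For arbitrary profiles, Kurşungöz and Ömrüuzun Seyrek [KO] proved $(q^r;q^r)_nF_\delta(n)\in\mathbb N[q]$. That result does not control the alternating sum (1).

### 1.3 New results

Let $N=n+1$. A *pattern* is an integer array $(g_{k,s})_{1\le s\le k\le h}$, extended by $g_{k,0}=N$ and $g_{k,k+1}=0$ for $0\le k\le h$, such that
$$m_{k,s}=g_{k,s}-g_{k,s+1},\qquad b_{k,s}=g_{k,s}-g_{k-1,s}$$
satisfy $0\le b_{k,s}\le m_{k,s}$ for $k\ge1$ and $0\le s\le k$. These are the Gelfand–Tsetlin patterns with entries in $[0,N]$. In the cylindric case we require row $h$ to be $(N^r,0^{h-r})$.

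A *history* is a sequence of sets $D_k\subseteq\{1,\dots,k\}$, $0\le k\le h$, such that:

- $|D_k|=\epsilon_1+\dots+\epsilon_k$;
- $D_{k-1}$ arises from $D_k$ by letting each element either *stay* or *move* down by 1, without collisions, and deleting an element that reaches 0.

The set of histories is finite and does not depend on $n$.

Write $m=m_{k,s}$ and $b=b_{k,s}$. Gaussian binomials ${m\brack b}$ are in base $t$ and vanish unless $0\le b\le m$. Define $\omega_{k,s}$ by the table below, and by $\omega_{k,s}={m\brack b}$ in all other cases.

| | $s$ moves | $s$ stays |
|---|---|---|
| $s\in D_k$, $s+1\notin D_k$ | ${m-1\brack b-1}$ | $t^b{m-1\brack b}$ |
| $s,s+1\in D_k$, and $s+1$ stays | $(1-t^b){m\brack b}$ | $t^b{m\brack b}$ |

A *corner* of a set $D$ is an $s\in D\cup\{0\}$ with $s+1\notin D$. Let $c_s=1$ if $s$ is a corner of $D_h$, and $c_s=0$ otherwise. Let $\phi_s=\#\{i\in D_h:i>s\}$.

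**Theorem 1.** *In both cases, for every width, profile and weight, and every $n\ge0$,*
$$F_\delta(n)=\sum_{D}\sum_{g}\ \prod_{s=0}^h\frac{Q^{m_{h,s}\phi_s}}{(Q;Q)_{m_{h,s}-c_s}}\ \prod_{k=1}^h\Big(x_k^{-N\epsilon_k}\prod_{s=1}^kx_k^{b_{k,s}}\,\omega_{k,s}\Big),$$
*where $D$ runs over histories and $g$ over patterns.*

With (1), this makes every identity (2) explicit and gives a finite version of it. Every term is nonnegative for $0<Q<1$ and $x_j>0$. Because of the factors $1-t^b$, individual terms need not have nonnegative coefficients.

For example, the open profile $(-1,1)$ has two histories, with $D_2=\{1\}$ and $D_2=\{2\}$. For $n=1$ they contribute $(1+u_0+u_2+Qu_0u_2)/(1-Q)$ and $u_0u_2$. The total is $(1+u_0)(1+u_2)/(1-Q)$.

**Theorem 2.** *Take the standard weight, and assume $0<r<h$ in the cylindric case.*

*(a) In both cases, for every profile, $(q^\ell;q^\ell)_nH_{\delta,n}$ is a polynomial with nonnegative integer coefficients, whose sum is $(\beta-\ell)^n$.*

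*(b) In the cylindric case, if $h$ is a prime power and $d=\gcd(r,h)$, then $(q^d;q^d)_nH_{\delta,n}\in\mathbb N[q]$ for every profile.*

By (a), every DSPP profile gives an identity
$$\sum_{n\ge0}\frac{P_{\delta,n}(q)}{(q^{h+1};q^{h+1})_n}=(q;q)_\infty F_\delta(\infty),\qquad P_{\delta,n}\in\mathbb N[q].$$
The first Göllnitz–Gordon identity is the case $\delta=(1,-1,1)$, with $P_{\delta,n}=q^{n^2}(-q;q)_{2n}$. Part (b) with $d=1$ proves the Corteel–Warnaar conjecture for prime-power widths. We do not prove that conjecture for other widths.

A *finite product* means a product of finitely many factors $(\zeta z^aq^b;q^c)_\infty^{\pm1}$ with $|\zeta|=1$, $a\in\mathbb Z_{\ge1}$, $b\in\mathbb R$ and $c>0$.

**Theorem 3.** *Let $u_j=q^{a_j}$ with $a_j\ge0$ not all zero. In the open case, $(1-z)G_\delta(z)$ is a finite product if and only if $h\le2$. In the cylindric case, it is one if and only if $\min(r,h-r)\le1$ or $(h,r)=(4,2)$.*

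So no choice of weights extends the product behind [BU, Theorem 1.1] to a larger width. Finally, Section 7 derives Theorems 1.2 and 1.3 of [BU] by hand from one double sum with a free parameter.

## 2. Paths

A *path* is a map $p:\{0,\dots,h\}\to\mathbb Z$ with steps $p(j)-p(j-1)\in\{0,1\}$. In the cylindric case exactly $r$ steps must equal 1. Paths are ordered pointwise.

Let $\mathcal B$ be the set of step words, so $|\mathcal B|=\beta$. Identify $\eta\in\mathcal B$ with the path $\eta(j)=\eta_1+\dots+\eta_j$. Every path has the form $p=\eta+i$ with $i\in\mathbb Z$, and then $u^p:=\prod_ju_j^{p(j)}=Q^ix^\eta$.

We have $\lambda\succeq\mu$ exactly when each column of $\lambda$ exceeds the same column of $\mu$ by 0 or 1. So, for each $i$, adding $\epsilon(j)$ to the length of column $i$ of $\lambda^j$ produces a path. This is the usual decomposition into slices (cf. [KO]), and it gives
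$$\chi_\epsilon(n):=x^{n\epsilon}F_\delta(n)=\sum_{\epsilon\le p_1\le\dots\le p_n}u^{p_1+\dots+p_n}.\tag{3}$$
Put $\Delta(\epsilon,\eta)=\max_{0\le j\le h}(\epsilon(j)-\eta(j))$. Summing over $p_1$ gives
$$(1-Q^n)\chi_\epsilon(n)=\sum_{\eta\in\mathcal B}Q^{n\Delta(\epsilon,\eta)}x^\eta\chi_\eta(n-1).\tag{4}$$
Hence both sides of Theorem 1 are Laurent polynomials in $x$ with coefficients rational in $Q$. It suffices to prove the theorem when $1/Q$ is a prime.

## 3. A lattice model

Let $K=\mathbb F_{1/Q}((\varpi))$ and $E=\mathbb F_{1/t}((\varpi))$, with valuation rings $\mathfrak o$ and $\mathfrak O$. Thus $E/K$ is quadratic in the open case, and $E=K$ in the cylindric case.

A *lattice* is an $\mathfrak O$-lattice in $E^n$. It is *rational* if it has a basis in $K^n$. Let $\mu$ be the Haar measure on $K^n$ with $\mu(\mathfrak o^n)=1$.

A *chain of rank $n$* is a sequence of lattices
$$\mathfrak O^n=L_0\subseteq L_1\subseteq\dots\subseteq L_h,\qquad \varpi L_j\subseteq L_{j-1},$$
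with $L_h$ rational in the open case and $L_h=\varpi^{-r}L_0$ in the cylindric case. Put
$$\gamma_j=\dim L_j/L_{j-1},\qquad w(L)=\prod_jx_j^{\gamma_j}\,t^{\gamma_j(n-\gamma_j)/2}.$$
For $v\ne0$, the function $\nu_L(v):j\mapsto\max\{i:v\in\varpi^iL_j\}$ is a path. Define
$$Z_\eta(n)=\sum_Lw(L)\,\mu\Big(K^n\cap\bigcap_j\varpi^{\eta(j)}L_j\Big),\qquad Y_\eta(n)=\sum_{L:\ \nu_L(e)=\eta}w(L),$$
where $e$ is the first standard basis vector and $Z_\eta(0)=1$.

The group $GL_n(\mathfrak o)$ permutes the chains, preserves $w$, and is transitive on the primitive vectors of $\mathfrak o^n$. Therefore
$$\sum_Lw(L)\,\mu\{v:\nu_L(v)=\eta+i\}=Q^{ni}(1-Q^n)Y_\eta(n).\tag{5}$$

**Lemma 4.** $Y_\eta(n)=x^\eta Z_\eta(n-1)$.

*Proof.* Write $E^n=Ee\oplus E^{n-1}$. A chain $L$ with $\nu_L(e)=\eta$ projects to a chain $L'$ of rank $n-1$, and $\gamma_j=\gamma_j'+\eta_j$. Fix $L'$ and put
$$S_0=\sum_{\eta_j=0}\gamma'_j,\qquad S_1=\sum_{\eta_j=1}(n-1-\gamma'_j).$$
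Then $w(L)=x^\eta t^{(S_0+S_1)/2}w(L')$. We count the lifts $L$ of $L'$.

Each lattice of a lift has the form
$$L_j=\{(f_j(y)+\alpha)e+y:\ y\in L'_j,\ \alpha\in\varpi^{-\eta(j)}\mathfrak O\}.$$
The linear form $f_j\in E^{n-1}$ is unique modulo $B_j=\varpi^{-\eta(j)}(L'_j)^*$, where $*$ denotes the dual lattice. The inclusions $\varpi L_j\subseteq L_{j-1}\subseteq L_j$ say that
$$f_j-f_{j-1}\in\varpi^{-\eta_j}B_{j-1}\cap\varpi^{\eta_j-1}B_j.$$
If $\eta_j=0$, this intersection is $B_{j-1}$, which contains $B_j$ with index $t^{-\gamma'_j}$. If $\eta_j=1$, it is $B_j$, which contains $B_{j-1}$.

So the admissible sequences with $f_0=0$ form a group of order $t^{-S_0}$. The map $(f_j)\mapsto f_h$ sends this group onto $B/B_h$, where $B=\sum_jB_j$.

It remains to impose the condition on $L_h$. In the open case let $I:E\to K$ be a $K$-linear map with kernel $K$ and $I(\mathfrak O)=\mathfrak o$. In the cylindric case let $I$ be the identity. Apply $I$ coordinatewise. In both cases the condition on $L_h$ is $If_h\in IB_h$. It therefore holds for a fraction $\mu(IB_h)/\mu(IB)$ of the sequences.

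Since $B_h$ is rational, $\mu(IB_h)=Q^{\sum\gamma'_j-(n-1)\eta(h)}=Q^{S_0-S_1}$.

For $0\ne v\in K^{n-1}$, we have $\langle B,v\rangle=\varpi^i\mathfrak O$ for some $i$, and then $\langle IB,v\rangle=\varpi^i\mathfrak o$. So the dual of $IB$ in $K^{n-1}$ is $K^{n-1}\cap B^*$, and
$$\frac1{\mu(IB)}=\mu\Big(K^{n-1}\cap\bigcap_j\varpi^{\eta(j)}L'_j\Big).$$
The total weight of the lifts is this measure times $x^\eta w(L')\,t^{(S_1-S_0)/2}Q^{S_0-S_1}$. The last two factors cancel, because $t=Q^2$ in the open case and $S_0=S_1$ in the cylindric case. ∎

Summing (5) over the paths $\eta+i\ge\epsilon$ and using Lemma 4 gives
$$Z_\epsilon(n)=\sum_\eta Q^{n\Delta(\epsilon,\eta)}x^\eta Z_\eta(n-1).$$
By (4), $Z_\epsilon(n)=(Q;Q)_n\chi_\epsilon(n)$. Applying Lemma 4 and (5) in rank $N=n+1$ now gives
$$F_\delta(n)=\frac{x^{-N\epsilon}}{(Q;Q)_N}\sum_{L\text{ of rank }N}w(L)\,\mu\{v\in K^N:\nu_L(v)=\epsilon\}.\tag{6}$$

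## 4. Proof of Theorem 1

We sort the pairs $(L,v)$ in (6) by the orbits of the pairs $(L_k,v)$. The orbit description is a version of the classical one for a vector in a module over a discrete valuation ring (cf. [AH]). The resulting particle moves resemble the dynamics of [MP].

A lattice $M$ has *level $k$* if $L_0\subseteq M\subseteq\varpi^{-k}L_0$. Choose a basis $(e_a)$ of $L_0$ with $M=\bigoplus_a\varpi^{-s_a}\mathfrak Oe_a$. The *type* of $M$ is the row $g_{k,s}=\#\{a:s_a\ge s\}$. Thus $m_{k,s}$ counts the indices with $s_a=s$.

For a primitive vector $v=\sum v_ae_a\in L_0$ and $0\le s\le k$, put
$$\phi(s)=\max\{i:v\in\varpi^i(L_0+\varpi^sM)\}=\min_a\big(\operatorname{val}v_a+(s_a-s)_+\big).\tag{7}$$
Then $\phi(k)=0$ and $\phi(s-1)-\phi(s)\in\{0,1\}$. So $\phi(s)=\#\{i\in D:i>s\}$ for a unique set $D=D(M,v)\subseteq\{1,\dots,k\}$. Note that $|D(L_k,v)|=\nu_L(v)(k)$.

**Lemma 5.** *Fix $D\subseteq\{1,\dots,k\}$ and put $\phi(s)=\#\{i\in D:i>s\}$. Call an index $a$ tight if $\operatorname{val}v_a=\phi(s_a)$.*

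*(a) A vector $v$ is primitive with $D(M,v)=D$ if and only if $\operatorname{val}v_a\ge\phi(s_a)$ for all $a$, and each corner $c$ of $D$ has a tight index with $s_a=c$.*

*(b) The stabiliser of $(L_0,M)$ is transitive on these vectors.*

*Proof.* We have $\phi(s)\le\phi(s')+(s'-s)_+$ for all $s,s'$. If $s$ is a corner, equality holds only for $s'=s$.

For every $s$, equality holds for some corner $s'$. If $s+1\in D$, take the top of the run of consecutive elements of $D$ containing $s+1$. Otherwise take the largest element of $D\cup\{0\}$ that is at most $s$. With (7), these facts give (a).

For (b), the map $e_{a'}\mapsto e_{a'}+\alpha e_a$ preserves $L_0$ and $M$ whenever $\operatorname{val}\alpha\ge(s_{a'}-s_a)_+$. Choose one tight index for each corner. By the previous paragraph, such maps clear all other coordinates of $v$. Rescaling, and permuting indices with equal $s_a$, gives a normal form depending only on $D$. ∎

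**Lemma 6.** *Let $M$ have level $k$ and type $g_k$, and let $D(M,v)=D_k$. Consider the lattices $M'$ of level $k-1$ and type $g_{k-1}$ with $\varpi M\subseteq M'\subseteq M$ and $D(M',v)=D_{k-1}$. There are none unless the two rows and the two sets obey the rules for patterns and histories. In that case their number is*
$$t^{-\kappa_k}\prod_{s=1}^k\omega_{k,s},\qquad \kappa_k=\sum_{s\ge s'\ge1}(m_{k,s}-b_{k,s})\,b_{k,s'}.$$

*Proof.* Drop the index $k$ from $m$ and $b$. The lattices between $L_0+\varpi M$ and $M$ correspond to the subspaces of $M/(L_0+\varpi M)$. This space has basis $\varpi^{-s_a}e_a$ for $s_a\ge1$. The stabiliser of $(L_0,M)$ induces all automorphisms preserving the flag whose $s$-th member is spanned by the basis vectors with $s_a\le s$.

Hence each $M'$ is conjugate to a coordinate lattice, obtained by *lowering* $b_s$ of the exponents $s_a=s$ to $s-1$, for each $s$. Its type is $g_{k-1,s}=g_{k,s}-b_s$. The lattices of this type form one orbit. Choosing the subspace one step of the flag at a time shows that the orbit has size $t^{-\kappa_k}\prod_s{m_s\brack b_s}$.

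By Lemma 5(b), the fraction of this orbit with $D(M',v)=D_{k-1}$ can be computed as a probability. Fix a coordinate lattice $M'$, and take $v\in\mathfrak O^N$ Haar-random, conditioned on $D(M,v)=D_k$.

Let $\phi'$ be the function (7) for $M'$. Then $\phi(s)\le\phi'(s-1)\le\phi(s-1)$. Say that $s\in D_k$ moves if $\phi'(s-1)=\phi(s)$. By (7), this happens exactly when some lowered tight index $a$ has $s_a\ge s$ and $[s,s_a]\subseteq D_k$.

Let $A_s$ be the event that some lowered index with $s_a=s$ is tight. Then $s$ moves if and only if $s+1$ lies in $D_k$ and moves, or $A_s$ occurs. In particular there are no collisions, and the moves produce $D(M',v)$.

By Lemma 5(a), the events $A_s$ are independent. The probability of $A_s$ is $(1-t^{b_s})/(1-t^{m_s})$ if $s$ is a corner, and $1-t^{b_s}$ otherwise. Multiplying these probabilities and their complements by ${m_s\brack b_s}$ gives the table defining $\omega_{k,s}$. ∎

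We now evaluate (6). Put $\rho_k=\sum_{a<a'}|s_a-s_{a'}|$, using the exponents of $L_k$. There are $\gamma_k(N-\gamma_k)$ pairs consisting of one lowered and one unlowered index. On passing to $L_{k-1}$, the distance rises by 1 for $\kappa_k$ of them and falls by 1 for the others. Hence
$$\tfrac12\gamma_k(N-\gamma_k)-\kappa_k=\tfrac12(\rho_k-\rho_{k-1}).$$
So, for fixed $(L_h,v)$, the chains with pattern $g$ and history $D$ have total weight
$$t^{\rho_h/2}\prod_{k,s}x_k^{b_{k,s}}\omega_{k,s}.$$
The number of rational lattices $L_h$ of type $g_h$ is, by [M, V.(2.9)],
$$Q^{-\rho_h}\frac{(Q;Q)_N}{\prod_s(Q;Q)_{m_{h,s}}}.$$
By Lemma 5(a), applied in a rational basis,
$$\mu\{v:D(L_h,v)=D_h\}=\prod_sQ^{m_{h,s}\phi_s}(1-Q^{m_{h,s}})^{c_s}.$$
Finally $t^{\rho_h/2}Q^{-\rho_h}=1$, since $t=Q^2$ in the open case and $\rho_h=0$ in the cylindric case. Multiplying the last three displays and substituting in (6) proves Theorem 1. ∎

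## 5. Proof of Theorem 3

**The listed cases are products.** Two paths are incomparable only if their difference takes both values $1$ and $-1$. This is impossible for open $h=1$, and for cylindric profiles with $\min(r,h-r)\le1$.

For open $h=2$ and cylindric $(h,r)=(4,2)$, it forces the step words to be complementary and determines the offset. So in all these cases each path is incomparable with at most one other. Then (3) gives
$$G_\delta(z)=\frac{\prod_{\{p,p'\}}(1-z^2u^{p+p'-2\epsilon})}{\prod_p(1-zu^{p-\epsilon})},$$
where $p$ runs over the paths above $\epsilon$, and $\{p,p'\}$ over the incomparable pairs of them. There are finitely many of each up to translation, so this is a finite product. Such small cases also appear in [BU, Ba].

**A recurrence.** From now on assume $0<r<h$ in the cylindric case. The *diagonals* are the $\ell$ indices $j$, with $0$ and $h$ identified in the cylindric case. Write $1_J$ for the indicator of a set $J$ of diagonals. Let $|p|$ be the sum of $p-\epsilon$ over the diagonals.

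A path can be raised at $j$ exactly when it enters $j$ by a step 0 and leaves by a step 1. In the open case we ignore the missing step at either end. If $p<p'$, any maximal interval on which $p$ and $p'$ differ contains such a $j$ for $p$. So the paths form a distributive lattice graded by $|p|$.

Let $X_\eta(z)=\sum_n\chi_\eta(n)z^n$ and $X_{\eta+i}(z)=X_\eta(Q^iz)$. Inclusion–exclusion gives the recurrence of [CW, BU]:
$$\sum_J(-1)^{|J|}X_{\eta+1_J}(z)=zx^\eta X_\eta(z),\tag{8}$$
where $J$ runs over all sets of diagonals at which $\eta$ can be raised.

Let $C(y)$ be the matrix whose $(\eta,\eta')$ entry is $\sum(-1)^{|J|}y^i$, summed over the $J$ with $\eta+1_J=\eta'+i$. Here $|\eta|+|J|=|\eta'|+\ell i$. So for $v\ne0$, the matrix $C(v^\ell)$ is diagonally conjugate to a matrix polynomial in $v$ whose constant term is the identity. Thus for each $R$ there is a constant $c_R$ such that
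$$\det(C(y)-z)=0,\quad 0<|y|\le R\quad\Longrightarrow\quad|z-1|\le c_R|y|^{1/\ell}.\tag{9}$$

**There are no other products.** Suppose $(1-z)G_\delta$ is a finite product. Then so is $X_\epsilon$. Recall that $(q^\alpha z;q)_\infty/(z;q)_\infty\to(1-z)^{-\alpha}$ as $q\to1^-$, locally uniformly in $|z|<1$. It follows that
$$\frac{X_\epsilon(Q^kz)}{X_\epsilon(z)}\to y(z)^k,\qquad y(z)=\prod_\xi(1-\xi z)^{e_\xi},$$
for finitely many distinct $\xi$ of modulus 1 and real exponents $e_\xi$. By (4), $(1-Q)\chi_\epsilon(1)\to\beta$. Comparing coefficients of $z$ gives
$$\sum_\xi e_\xi\,\xi=\beta.\tag{10}$$

Fix $0<z<1/\beta$. By (4), all the series $X_\eta(z)$ converge. For $k\ge h$ we have $\eta+k\ge\epsilon$, so $0\le X_\eta(Q^kz)/X_\epsilon(z)\le1$. Along a suitable sequence $q\to1$, all these ratios converge, say to $f_\eta(k)$.

By (8), $C(S)f=zf$, where $S$ is the shift $k\mapsto k+1$. Multiplying by the adjugate gives $\det(C(S)-z)f_\epsilon=0$. Since $f_\epsilon(k)=y(z)^k$, we obtain $\det(C(y(z))-z)=0$. This relation persists under analytic continuation in $z$.

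Now apply (9). Letting $z\to1/\xi$ shows that $e_\xi\le0$ for $\xi\ne1$, and that $e_1\le\ell$. Letting $z\to\infty$ shows that $\sum e_\xi>0$. So (10) gives
$$\beta\le e_1+\sum_{\xi\ne1}|e_\xi|<2e_1\le2\ell.$$
But $2^h\ge2(h+1)$ for $h\ge3$, and $\binom hr\ge2h$ for $h\ge5$ and $2\le r\le h-2$. ∎

## 6. Proof of Theorem 2

We realise $H_{\delta,n}$ as the Hilbert series of a free module. The construction is modelled on standard monomial theory for the quantum Grassmannian [SS], and the vectors in Step 1 are of Temperley–Lieb type (cf. [RS]). We use two standard facts.

- **(CM1)** The Stanley–Reisner ring of a finite distributive lattice is Cohen–Macaulay [Bj].
- **(CM2)** A graded Cohen–Macaulay module is free over every homogeneous system of parameters. A finitely generated graded module that is free over one such system is Cohen–Macaulay [St, §I.5].

Let $V$ be the complex vector space with basis $v_p$ for $p\ge\epsilon$, graded by $|p|$. Put $Tv_p=v_{p+1}$. Put $R_jv_p=v_{p+1_{\{j\}}}$ if this is a path, and $R_jv_p=0$ otherwise. Then $T$ has degree $\ell$, and $R_j^2=0$.

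The ring $\Lambda_n=\mathbb C[T_1,\dots,T_n]^{S_n}$ acts on $V^{\otimes n}$. Its Hilbert series is $1/(q^\ell;q^\ell)_n$.

### Step 1: a subspace of $V\otimes V$

An *interval* is a nonempty set of consecutive diagonals, taken cyclically in the cylindric case. Its *boundary* consists of the steps with exactly one endpoint in it.

A *diagram* $(p,\mathcal C)$ consists of a path $p\ge\epsilon$ and a finite family $\mathcal C$ of pairwise nested or disjoint intervals. We require $p+1_{\mathcal S}$ to be a path for every subfamily $\mathcal S$, where $1_{\mathcal S}=\sum_{C\in\mathcal S}1_C$.

This requirement forces the boundaries of the intervals to be disjoint. So $\mathcal C$ consists of the components of the sets $\{1_{\mathcal C}\ge i\}$ for $i\ge1$, and the diagram is determined by $p$ and $p+1_{\mathcal C}$.

Let $W_2$ be the span of the symmetric tensors
$$[p,\mathcal C]=\sum_{\mathcal S\subseteq\mathcal C}v_{p+1_{\mathcal S}}\otimes v_{p+1_{\mathcal C\setminus\mathcal S}}.$$
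The operator $T\otimes T$ replaces $p$ by $p+1$. The operator $T\otimes1+1\otimes T$ adjoins the interval of all diagonals. So $W_2$ is a $\Lambda_2$-module.

We claim that $W_2$ is also stable under $\widehat R_j=R_j\otimes1+1\otimes R_j$. Suppose a step adjacent to $j$ lies in no boundary and prevents raising $p$ at $j$. Then $\widehat R_j[p,\mathcal C]=0$. Otherwise there are two cases.

1. *No interval containing $j$ has a boundary step adjacent to $j$.* A tensor factor can be raised exactly when it contains all intervals ending at $j-1$ or starting at $j+1$. There are at most two of these. The result is the diagram in which they are replaced by their union with $\{j\}$.

2. *An interval $C\ni j$ has such a boundary step.* Let $C'$ be the other interval with a boundary step adjacent to $j$, or $\emptyset$ if there is none. Then $C'\subseteq C\setminus\{j\}$. A factor can be raised exactly when it contains $C'$ and omits $C$. The result is the diagram with $p$ replaced by $p+1_{C'\cup\{j\}}$, and with $C,C'$ replaced by $C\setminus(C'\cup\{j\})$. If this last set is empty, omit it and multiply by 2.

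This proves the claim. Hence $W_2$ is stable under
$$(1+sR_j)^{\otimes2}=1+s\widehat R_j+\tfrac12s^2\widehat R_j^{\,2}.$$

### Step 2: free modules with Hilbert series $F_\delta(n)$

Put $W_0=\mathbb C$ and $W_1=V$. For $n\ge2$, let $W_n$ consist of the symmetric tensors in $W_2\otimes V^{\otimes(n-2)}$. It is a graded $\Lambda_n$-module, and $W_n\subseteq W_{n-1}\otimes V$.

Order the paths totally, first by degree and then lexicographically. Order tuples of paths lexicographically. The vectors $[p,\mathcal C]$ have the distinct leading pairs $(p+1_{\mathcal C},p)$. Extracting coefficients in all but two adjacent positions shows that the leading tuple of any nonzero element of $W_n$ is a multichain $p_1\ge\dots\ge p_n$.

We show that every multichain occurs. Take a large path $P$ and a saturated chain $\epsilon=P_0<\dots<P_m=P$, whose $i$-th step raises diagonal $j_i$. With indeterminates $s_i$, put
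$$\tau=(1+s_mR_{j_m})\cdots(1+s_1R_{j_1})v_\epsilon=\sum_p\tau_pv_p.$$
By Step 1, the coefficient of each monomial in $s$ in $\tau^{\otimes n}$ lies in $W_n$.

For $p\le P$, the lexicographically leading monomial of $\tau_p$ is the product of the $s_i$ with $P_i(j_i)\le p(j_i)$. Indeed, this subword passes through the paths $\min(p,P_i)$. Any other subword reaching $p$ must first differ from it by an omission, since an extra raise would overshoot $p$.

So the products $\tau_{p_1}\cdots\tau_{p_n}$ over multichains below $P$ have distinct leading monomials. The coordinate functionals indexed by multichains are therefore linearly independent on $W_n$. Counting dimensions in each degree shows that every multichain is a leading tuple. By (3), $W_n$ has Hilbert series $F_\delta(n)$.

Call a multichain *reduced* if $p_i\not\ge p_{i+1}+1$ for all $i$, where $p_{n+1}=\epsilon$. There is one for each sequence of step words, so there are $\beta^n$ in all. Every multichain is uniquely a reduced one plus a partition $(\lambda_1,\dots,\lambda_n)$.

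Multiplication by the monomial symmetric polynomial $m_\lambda(T_1,\dots,T_n)$ adds $\lambda$ to the leading tuple. So homogeneous elements whose leading tuples are the reduced multichains form a $\Lambda_n$-basis. Thus $W_n$ is free of rank $\beta^n$.

### Step 3: an exact complex

Let $U=\mathbb C[y]$. Let $\pi:V\to U$ be any map of the form $v_p\mapsto c_py^{|p|}$, with all $c_p\ne0$, that intertwines $T$ with multiplication by $y^\ell$ or by $-y^\ell$. For part (a) we may take $c_p=1$.

Put $\mathcal K^i=W_{n-i}\otimes\bigwedge^iU$. Define $\mathcal K^i\to\mathcal K^{i+1}$ by applying $\pi$ to the last tensor factor of $W_{n-i}$ and wedging. This is a complex of graded $\Lambda_n$-modules. We claim it is exact at every $i>0$.

Give $v_p$ the auxiliary weight $|p|^2$, and give $y^k$ the weight $k^2$. The differential preserves total auxiliary weight. By strict convexity, the top-weight part of $[p,\mathcal C]$ consists of the terms with $\mathcal S=\emptyset$ or $\mathcal S=\mathcal C$.

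Hence the top-weight part of any element of $W_n$ is a symmetric tensor supported on permutations of multichains. By the dimension count in Step 2, $\operatorname{gr}W_n$ consists of all such tensors.

Therefore $\operatorname{gr}\mathcal K$ is the graded dual of the degree-$n$ strand of the Koszul complex of the forms $\theta_k=\sum_{|p|=k}c_p\mathsf x_p$ on the ring
$$\mathbb C[\mathsf x_p]\big/(\mathsf x_p\mathsf x_{p'}:p,p'\text{ incomparable}).$$
In any fixed $q$-degree we may restrict to a finite lattice $[\epsilon,P]$. The number of forms then equals the dimension of the ring, and $\mathsf x_p\theta_{|p|}=c_p\mathsf x_p^2$. So the forms are a system of parameters, and by (CM1) they are a regular sequence. Thus $\operatorname{gr}\mathcal K$, and hence $\mathcal K$, is exact at every $i>0$.

The module $\bigwedge^iU$ is a graded direct summand of the free $\Lambda_i$-module $U^{\otimes i}$, so it is free. Its Hilbert series is $q^{\binom i2}/(q;q)_i$, so its rank is $\ell^i$. Also $\Lambda_{n-i}\otimes\Lambda_i$ is free of rank $\binom ni$ over $\Lambda_n$. Thus $\mathcal K^i$ is $\Lambda_n$-free of rank $\binom ni\beta^{n-i}\ell^i$.

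Let $\mathcal M$ be the kernel of $\mathcal K^0\to\mathcal K^1$. The exact sequence
$$0\to\mathcal M\to\mathcal K^0\to\dots\to\mathcal K^n\to0$$
splits, starting from the right. So $\mathcal M$ is graded projective, hence free, of rank $(\beta-\ell)^n$. By (1), its Hilbert series is $H_{\delta,n}$. This proves (a).

### Step 4: smaller parameters

Now take the cylindric case. Extend a path to $\mathbb Z$ by $p(j+h)=p(j)+r$, and put $k_i=-\min\{j:p(j)\ge i\}$. Then $k_1>\dots>k_r>k_1-h$, and $\sum k_i-|p|$ is constant.

The map $v_p\mapsto\det(s_i^{k_j})$ embeds $V$ in the antisymmetric part of
$$\mathbb C[s_1^{\pm1},\dots,s_r^{\pm1}]/(s_i^h-s_1^h).$$
This part is the $r$-th exterior power of $\mathbb C[s^{\pm1}]$ over $\mathbb C[s^{\pm h}]$. The operator $T$ becomes $(-1)^{r-1}s_1^h$. The operator $R_j$ becomes the derivation induced by the map sending $s^k$ to $s^{k+1}$ if $k\equiv-j-1\pmod h$, and to 0 otherwise.

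These $h$ maps are the positive Chevalley generators of the loop algebra of $\mathfrak{sl}_h$. They generate all its positive root vectors [K, Ch. 7]. In particular they generate multiplication by $s^m$ for every $m>0$ with $h\nmid m$.

By Step 1, the power sums $\sum_{a=1}^n\sum_{i=1}^r s_{a,i}^m$ with $h\nmid m$ therefore preserve $W_n$. Here $a$ indexes the tensor factors. The power sums with $h\mid m$ generate $\Lambda_n$. Hence $W_n$ is a module over the image $\Sigma$ of the ring of symmetric polynomials in all $nr$ variables in
$$\mathcal R=\mathbb C[s_{a,i}]/(s_{a,i}^h-s_{a,1}^h).$$
Both $\Sigma$ and $\mathcal R$ are finite over $\Lambda_n$.

Let $\xi$ be a primitive $h$-th root of unity. Define $\pi$ by substituting $s_i=\xi^iy$ and dividing by a fixed power of $y$. Then $c_p=\det(\xi^{ik_j})$, which is nonzero because the $k_j$ are distinct modulo $h$. This $\pi$ intertwines all power sums. So $\mathcal M$ is a $\Sigma$-module, and by Step 3 it is free over $\Lambda_n$.

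Let $\sigma_m$ be the $m$-th elementary symmetric polynomial in the $s_{a,i}$. We claim that $\sigma_d,\sigma_{2d},\dots,\sigma_{nd}$ is a system of parameters for $\mathcal R$, and hence for $\Sigma$.

If not, these polynomials vanish at a nonzero $\overline{\mathbb Q}$-point of $\mathcal R$. Choose a valuation above the prime dividing $h$. Scale the point so that all coordinates are integral and one is a unit.

In the residue field, $\bar s_{a,i}=\bar s_a$ is independent of $i$, because $h$ is a power of the characteristic. Since $d$ is also such a power,
$$\prod_{a,i}(1+\bar s_{a,i}X)=f(X^d)^{r/d},\qquad f(X)=\prod_{a=1}^n(1+\bar s_a^{\,d}X).$$
The vanishing conditions give $f(X)^{r/d}\equiv1\pmod{X^{n+1}}$. Since $0<r<h$, the integer $r/d$ is prime to the characteristic. So $f=1$ and all $\bar s_a=0$, a contradiction.

By (CM2), $\mathcal M$ is free of finite rank over $\mathbb C[\sigma_d,\dots,\sigma_{nd}]$. This ring has Hilbert series $1/(q^d;q^d)_n$, which proves (b). ∎

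## 7. Width three with a free parameter

**Proposition 7.** *Take the open case with $(u_0,u_1,u_2,u_3)=(a,b,b,a)$. Put $c=ab$ and*
$$\Phi(z)=\sum_{n,m\ge0}(-1)^mz^nc^{\binom{n+1}2-m(m+1)}\frac{(-a,-bc;c^2)_m}{(c^2;c^2)_m(c;c)_{n-2m}}.$$
*Then $G_{(1,-1,1)}(z)=\Phi(z)/(z,az,bz;c)_\infty$, and*
$$\Phi(1)=\frac{(ac,bc^2;c^4)_\infty}{(c^2;c^4)_\infty},\qquad \Phi(b)=\frac{(b^2;c)_\infty}{(bc;c^2)_\infty(b^2;c^4)_\infty},$$
$$\Phi(c)=\frac{(ac^3,bc^4;c^4)_\infty}{(c^2;c^4)_\infty},\qquad \Phi(a)+a(1-c)\Phi(ac)=\frac{(a^2;c)_\infty}{(a;c^2)_\infty(a^2c^2;c^4)_\infty}.$$

*Proof.* Let $G_1,\dots,G_4$ belong to the profiles $(1,1,1)$, $(1,1,-1)$, $(1,-1,1)$, $(-1,1,1)$. By (8) and reflection symmetry,
$$\begin{aligned}(1-z)G_1(z)&=G_2(az),&(1-z)G_3(z)&=G_2(az)+G_4(bz)-G_3(cz),\\(1-z)G_2(z)&=G_3(bz),&(1-z)G_4(z)&=G_1(az)+G_3(az)-G_2(a^2z).\end{aligned}$$
Elimination shows that $(z,az,bz;c)_\infty G_3(z)$ is annihilated by the operator
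$$\mathcal Df(z)=f(z)-(1-cz^2)f(cz)-cz(1-az)(1-bcz)f(c^2z).$$
This equation has a unique power series solution with constant term 1.

For $f_m=z^{2m}(-zc^{2m+1};c)_\infty$, direct expansion gives
$$\mathcal Df_m=(1-c^{2m})f_m+c^{2m+1}(1+ac^{2m})(1+bc^{2m+1})f_{m+1}.$$
Summing over $n$ by Euler's identity gives
$$\Phi=\sum_m(-1)^mc^{m^2}\frac{(-a,-bc;c^2)_m}{(c^2;c^2)_m}f_m.$$
So $\mathcal D\Phi$ telescopes to zero, which proves the first claim.

At $z=1$, the functions $(1-z)G_i(z)$ now equal
$$\frac{\Phi(c)}{(c,a,bc;c)_\infty},\quad\frac{\Phi(b)}{(c,b,b^2;c)_\infty},\quad\frac{\Phi(1)}{(c,a,b;c)_\infty},\quad\frac{\Phi(a)+a(1-c)\Phi(ac)}{(c,a,a^2;c)_\infty}.$$
By the Han–Xiong formula [HX; BU, §2], their reciprocals are $(c;c)_\infty$ times, respectively,
$$(a,bc;c^2)_\infty(ac,c^2,bc^2;c^4)_\infty,\qquad (b,bc,bc;c^2)_\infty(b^2;c^4)_\infty,$$
$$(a,bc;c^2)_\infty(b,c^2,ac^3;c^4)_\infty,\qquad (a,a,ac;c^2)_\infty(a^2c^2;c^4)_\infty.$$
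Cancelling common factors gives the four evaluations. ∎

For $(a,b)=(q,q^2)$, the first evaluation is exactly the first identity of [BU, Theorem 1.2], and the others give its remaining three products. For $a=b=q$, the equation $\mathcal D\Phi=0$ gives
$$\Phi(z)=(zq;q^2)_\infty\sum_{n\ge0}\frac{(-q;q^2)_n}{(q^2;q^2)_n}q^{n^2}z^n,$$
and we recover [BU, Theorem 1.3].

The four evaluations can also be reduced to classical ${}_2\phi_2$ and ${}_1\phi_1$ summations. The new point of this section is that both theorems of [BU] come from a single weighted generating function.
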